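# Two-loop Matched Truncation of the Ghost-Gluon Dyson-Schwinger Equations: Existence of Scaling and Decoupling Solutions for All Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the coupled Landau gauge Dyson-Schwinger equations that join a nonperturbative infrared behavior to asymptotic freedom are known from numerical studies. We prove that such solutions exist in a variant of Bloch's two-loop improved, multiplicatively renormalizable truncation. The variant keeps the ghost loop, gluon loop, sunset and squint diagrams, and contains one constant, the strength of the squint. Without a gluon mass term, every infrared exponent $0<\kappa<1$ belongs to exactly one value of this constant. The corresponding solution is unique and its coupling decreases monotonically, but it never has the two-loop $\beta$-function of Yang-Mills theory. We then fix the constant by that $\beta$-function and admit a mass term. A scaling solution again exists for all momenta, and it necessarily has $\kappa=1/2$ and $\alpha_0=10\pi/(3N_c)$, the values Bloch obtained by tuning. The same equations have decoupling solutions with any prescribed maximum of the coupling below $\alpha_0$.

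## 1 Introduction

Asymptotic freedom makes the propagators of quantum chromodynamics calculable at large momenta. At small momenta a nonperturbative method is required, and the Dyson-Schwinger equations (DSE) are among the most widely used. Their infrared and ultraviolet limits can be analyzed separately. It is much harder to decide whether a single solution connects the two.

Von Smekal, Hauck and Alkofer [1] found *scaling* solutions of the coupled ghost-gluon system. The gluon and ghost dressing functions then behave like $(p^2)^{2\kappa}$ and $(p^2)^{-\kappa}$, and the coupling has an infrared fixed point $\alpha_0$. Atkinson and Bloch [2] reduced the system to differential equations by an angular approximation, constructed an asymptotic infrared series, and continued it numerically. With exact angular integrals and a dominant ghost loop one finds $\kappa\approx0.595$ [3].

Bloch [4, 5] introduced a family of multiplicatively renormalizable (MR) truncations in which all diagrams contribute in the infrared. Ref. [5] showed that the squint diagram makes power laws possible. Numerical solutions were found for exponents between 0.17 and 0.53, while the roots with $\kappa\gtrsim0.75$ could not be continued. The values $\kappa=1/2$ and $\alpha_0=5.24$ for SU(2) were reached by tuning, and the two-loop ultraviolet coefficient was not reproduced.

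Large lattices have since favored *decoupling* solutions, with a finite gluon propagator and a finite ghost dressing function at the origin [6]. These are also found in the continuum [7]. For a prescribed infrared finite gluon propagator, the ghost equation has a critical solution with $\kappa=1/2$ [8]. Present calculations include the full two-loop diagrams or dynamical vertices [9–12]. The most complete of them agree well with the lattice and recover the resummed one-loop behavior [11]. In these studies, as in the recent ref. [13], the evidence for a solution is numerical. Both types of solution also appear in the perturbative flow of the Curci-Ferrari model [14].

Mathematical results are available for other equations: Mandelstam's equation without ghosts [15], a single equation for the background gauge anomalous dimension containing an unknown function [16], and the quark gap equation with a given interaction [17]. Closed solutions built on classical backgrounds have also been proposed [18]. We know of no proof that a coupled ghost-gluon system has a scaling or decoupling solution extending to the asymptotically free regime.

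The present paper gives such proofs, with no assumption of weak coupling, for the variant of Bloch's truncation defined in Sect. 3. Theorem 1 establishes the squint mechanism for all $0<\kappa<1$. Theorem 2 gives a scaling solution with the correct two-loop running, for which $\kappa=1/2$ is forced. Theorem 3 gives the decoupling solutions, and it also holds for an unmodified member of Bloch's family.

## 2 The Equations

Let $F$ and $G$ be the renormalized gluon and ghost dressing functions of SU($N_c$) Yang-Mills theory in the Landau gauge. We write $x=p^2$, $y=q^2$, $z=(p-q)^2$. The running coupling is

$$\lambda(x)=\frac{N_c\alpha(x)}{4\pi}=\lambda_\mu F(x)G^2(x),\qquad F(\mu^2)=G(\mu^2)=1 .$$

In the truncations of ref. [5] the gluon equation is contracted with the Brown-Pennington tensor [19]. Each diagram is a tree-level kernel times a product of dressing functions. This product is $FG$ for the ghost self-energy, $G^2$ for the ghost and gluon loops, and $FG^4$ for the sunset and squint. Its factors may be distributed freely over the internal lines.

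We put all factors on one line, of squared momentum $y$. For a diagram with equivalent lines this amounts to taking the arithmetic mean over the lines. The angular integrals can then be done exactly, and each diagram takes the form

$$(K\circ f)(x)=\int\frac{dy}{y}\,\bar K(y/x)\,f(y).$$

The equations are

$$\frac1G=\tilde Z_3-\lambda_\mu\,T_0\circ(FG),\tag{1}$$

$$\frac1F=Z_3+\frac{m^2}{x}-\lambda_\mu\,(M_0+Q_0)\circ G^2-\lambda_\mu^2\,(Q_3+Q_4)\circ(FG^4).\tag{2}$$

Ref. [5] has $m=0$. A mass term is included in most later work, as a counterterm or to represent dynamical mass generation [9, 10, 12, 14]. We treat both cases and do not derive the term.

The kernels are computed in Appendix A and listed in Table 1. The squint is taken in the effective one-loop form of ref. [5], where the inner loop only supplies a real constant $\gamma$. The tuned parameters of that paper correspond to $\gamma\approx-1.5$.

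| kernel | $\bar K(r)$, $r<1$ | $\bar K(r)$, $r>1$ |
|---|---|---|
| $T_0$, ghost self-energy | $\frac34r^2$ | $\frac34$ |
| $M_0$, ghost loop | $-\frac12r^2+\frac13r^3$ | $-\frac16$ |
| $Q_0$, gluon loop | $\frac38r+\frac{17}6r^2-\frac76r^3$ | $\frac73-\frac7{24r}$ |
| $Q_3$, sunset | $-\frac1{16}r^2+\frac1{32}r^3$ | $-\frac1{16}+\frac1{32r}$ |
| $Q_4$, squint | $\gamma(\frac72r^2-\frac43r^3)$ | $\frac{13}6\gamma$ |
| $S$ | $\frac34r-r^2$ | $-\frac1{4r}$ |
| $U$ | $r-r^2$ | $0$ |

*Table 1. Kernels after angular integration, with $r=y/x$. The last two are defined in Sect. 3.*

By a *solution* we mean positive continuous functions on $0<x<\infty$ for which the integrals converge at $y=0$ and the once-subtracted equations hold. It is *asymptotically free* if $\lambda\to0$ as $x\to\infty$. It is a *scaling* solution if, for some $\kappa>0$, both $x^\kappa G$ and $x^{-2\kappa}F$ tend to positive constants as $x\to0$.

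## 3 The Truncation

The kernels $T_0$, $M_0$ and $Q_4$ share two properties. They are constant for $r>1$, and they have no term linear in $r$ for $r<1$, so soft loop momenta generate no $1/x$ term. We impose the same properties on the gluon loop and the sunset, using the antisymmetric kernels

$$S=T_0(x,z,y)-T_0(x,y,z),\qquad U=\frac1x\Big(\frac1y-\frac1z\Big).$$

The two conditions fix the coefficients uniquely:

$$Q_0\to Q_0-\tfrac76S+\tfrac12U,\qquad Q_3\to Q_3+\tfrac18S-\tfrac3{32}U.\tag{3}$$

Apart from a constant absorbed in $Z_3$, an antisymmetric kernel only sees the difference $f(y)-f(z)$. The added terms therefore leave one-loop perturbation theory and multiplicative renormalizability intact. Difference terms are familiar from dressed vertices such as that of Curtis and Pennington [20]. Like the other effective kernels of the MR scheme, Eq. (3) is a modelling choice. Equations (1)–(3) define the truncation, and no further approximation is made.

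Let a prime denote $d/dt$ with $t=\ln x$, and put

$$H=G^2,\qquad w=\frac1{\lambda_\mu F},\qquad w_m=\frac{m^2}{\lambda_\mu x},\qquad I_jf(t)=\int_0^\infty e^{-j\tau}f(t-\tau)\,d\tau .$$

Then $\lambda=H/w$. By Table 1 the subtracted equations are equivalent to

$$(1/G)'=\tfrac32I_2[\lambda/G],\qquad w'=-w_m+P_2-P_3,\qquad P_j=I_j[(c_j+b_j\lambda)H],\tag{4}$$

where

$$c_2=6,\qquad c_3=\tfrac52,\qquad b_2=7\gamma-\tfrac3{16},\qquad b_3=4\gamma-\tfrac3{32}.$$

A common rescaling of $H$, $w$ and $w_m$ leaves Eq. (4) invariant, which expresses multiplicative renormalizability. A shift of $t$ changes the momentum unit.

The first equation shows that $\sigma=-G'/G$ is positive, so $H$ decreases. With $v=1/\lambda$, $J_j=P_j/H$ and $\nu=w_m/H$ we obtain the autonomous system

$$\begin{aligned}\sigma'&=\tfrac32\lambda-\sigma(\sigma+2),& v'&=2\sigma v+J_2-J_3-\nu,\\ J_j'&=c_j+b_j\lambda-(j-2\sigma)J_j,& \nu'&=(2\sigma-1)\nu .\end{aligned}\tag{5}$$

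We shall also use

$$h_1(s)=\frac{c_2}{s+2}-\frac{c_3}{s+3},\qquad h_2(s)=\frac{b_2}{s+2}-\frac{b_3}{s+3}.$$

Appendix B shows that every asymptotically free solution obeys

$$\lambda'=-\tfrac{11}3\lambda^2-\beta_1\lambda^3+o(\lambda^3),\qquad\beta_1=\tfrac{95}{24}+\tfrac{13}6\gamma,\tag{6}$$

and that $G\lambda^{-9/44}$ and $F\lambda^{-13/22}$ tend to positive constants. The leading logarithms are thus correct for every $\gamma$. The universal two-loop value $\beta_1=34/3$ [21] is obtained for

$$\gamma=\gamma_*=\tfrac{177}{52}.$$

We call this the *two-loop matched* truncation.

## 4 Infrared Analysis

### 4.1 Consistency Condition

For a scaling solution, convergence of $I_2H$ requires $\kappa<1$. Dominated convergence in Eq. (4) shows that $\sigma$ and $J_j$ have limits as $t\to-\infty$, and the limit of $\sigma$ must be $\kappa$. Since $\nu\sim\text{const}\cdot x^{2\kappa-1}$, the derivative $v'$ has a finite or infinite limit. This limit vanishes because $v$ converges. The orbit therefore tends to a fixed point of Eq. (5):

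$$\lambda_0=\frac1{v_0}=\tfrac23\kappa(\kappa+2),\qquad J_j^*=\frac{c_j+b_j\lambda_0}{j-2\kappa},\qquad(2\kappa-1)\nu^*=0,\tag{7}$$

$$\nu^*=C(\kappa,\gamma)\equiv\frac3{2+\kappa}+h_1(-2\kappa)+\lambda_0h_2(-2\kappa).\tag{8}$$

Hence **either $C=0$ or $\kappa=1/2$.** Conversely, an orbit that approaches such a point exponentially satisfies Eq. (4) and has the scaling behavior, because $e^{jt}P_j$ and $e^{2t}(1/G)'$ vanish at $t=-\infty$.

The function $C$ is affine in $\gamma$, with slope $\lambda_0(13-6\kappa)/[(2-2\kappa)(3-2\kappa)]>0$. So $C=0$ defines a function $\gamma(\kappa)$. On this curve put $e_j=-b_j$ and $a_j=-J_j^*$. Then

$$a_2>a_3>0,\qquad e_2>\tfrac74e_3>0.\tag{9}$$

To see this, note that $C=0$ reads $a_2-a_3=3/(2+\kappa)$. Moreover $4e_2-7e_3=3/32$ and $\lambda_0<2$, so

$$4(2-2\kappa)a_2-7(3-2\kappa)a_3=\tfrac3{32}\lambda_0-\tfrac{13}2<0 .$$

Together with $a_2>a_3$ this forces $a_3>0$, and hence $e_3>0$.

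By Eq. (9) the functions

$$E(\rho)=\frac{e_2}{\rho+2-2\kappa}-\frac{e_3}{\rho+3-2\kappa},\qquad A(\rho)=\frac{a_2}{\rho+2-2\kappa}-\frac{a_3}{\rho+3-2\kappa}$$

are positive for $\rho\ge0$. On the curve $C=0$ we therefore have

$$\frac{\partial C}{\partial\kappa}=-\frac3{(2+\kappa)^2}-\frac{d\lambda_0}{d\kappa}E(0)-2A(0)<0 ,$$

and $\gamma(\kappa)$ increases strictly. It tends to $-\infty$ as $\kappa\to0$. As $\kappa\to1$, the equation $(2-2\kappa)C=0$ becomes $6+2b_2=0$. Thus $\gamma(\kappa)$ maps $(0,1)$ bijectively onto $(-\infty,-45/112)$. In particular $\gamma(1/2)\approx-1.40$, close to the tuned value of ref. [5].

### 4.2 Leaving the Fixed Point

We use a classical fact about analytic vector fields. Suppose that $\rho>0$ is an eigenvalue of the Jacobian $\mathsf J$ at a fixed point, and that $2\rho,3\rho,\dots$ are not. Then there are solutions given by convergent power series in $\eta e^{\rho t}$, for either sign of $\eta$, whose first-order term is the eigenvector. Indeed, the $n$-th coefficient is obtained from the lower ones by applying $(n\rho-\mathsf J)^{-1}$. These inverses are uniformly bounded, so the method of majorants applies. Expansions in $x^\rho$ of this type were introduced as asymptotic series in ref. [2].

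From now on we write $\delta=\lambda_0-\lambda$ and $\epsilon=\kappa-\sigma$. To first order, the ghost equation gives

$$\delta=\tfrac23(\rho+2+2\kappa)\,\epsilon.\tag{10}$$

## 5 Solutions for All Momenta

### 5.1 Scaling Solutions without a Mass Term

**Theorem 1.** *Let $m=0$. For $\gamma\ge-45/112$ there is no scaling solution. For $\gamma=\gamma(\kappa)$, with any $0<\kappa<1$, and any $0<\lambda_\mu<\lambda_0$, there is exactly one asymptotically free scaling solution. Its coupling decreases strictly from $\lambda_0$ to zero. Near $x=0$ the functions $x^\kappa G$ and $x^{-2\kappa}F$ are convergent power series in $x^\rho$ for some $\rho>0$.*

*Proof.* Here $\nu\equiv0$. Appendix C shows that the fixed point has exactly one eigenvalue $\rho$ in the closed right half-plane, and that it is positive. By the unstable manifold theorem, exactly three orbits tend to the fixed point as $t\to-\infty$. One is the pure power law, whose coupling is constant. The others are the two series of Sect. 4.2. Near $t=-\infty$ one of them has $v'>0$ and the other $v'<0$.

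From Eqs. (5) and (7),

$$\Big(\frac d{dt}+j\Big)\big[H(J_j-J_j^*)\big]=(e_j\delta+2a_j\epsilon)H,\qquad 2\sigma v=\frac{3-2\sigma'v}{2+\sigma}.$$

Inserting these in the equation for $v$ gives the exact identity

$$v'=\frac{3-2\sigma'v}{2+\sigma}-\frac3{2+\kappa}+\frac{(e_2I_2-e_3I_3)[\delta H]+2(a_2I_2-a_3I_3)[\epsilon H]}{H}.\tag{11}$$

By Eq. (9), both integral operators have positive kernels.

Take the branch with $v'>0$, and suppose that $v'$ first vanishes at $t_1$. Up to $t_1$ we have $\delta>0$. Differentiating the ghost equation gives

$$\sigma''+(2+2\sigma)\sigma'=\tfrac32\lambda'.$$

Since $\sigma'$ is bounded at $-\infty$, it follows that $\sigma'<0$, and so $\epsilon>0$, on $(-\infty,t_1]$. Equation (11) then gives $v'(t_1)>0$, a contradiction.

Hence $0<\sigma<\kappa$ and $0<\lambda<\lambda_0$ throughout. The $J_j$ stay bounded and $v$ grows at most exponentially, so the orbit exists for all $t$. Furthermore

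$$v'>\frac3{2+\sigma}-\frac3{2+\kappa},$$

where the right side is positive and increasing. Thus $\lambda\to0$.

On the other branch all these signs are reversed. There $\lambda$ increases for as long as the orbit exists, so it is not asymptotically free. Finally, the condition $\lambda(\mu^2)=\lambda_\mu$ fixes the shift of $t$, and $G(\mu^2)=1$ fixes the normalization. The first assertion of the theorem follows from Sect. 4.1. ∎

By Eq. (6), all these solutions have $\beta_1<2075/672\approx3.09$, far below $34/3$. Within this truncation, a squint term that produces the fixed point without a mass term is incompatible with two-loop perturbation theory.

### 5.2 The Two-loop Matched Scaling Solution

At $\gamma=\gamma_*$ the two-loop term has the opposite sign, and the monotonicity argument fails. We use instead the projection on the unstable mode, whose nonlinear terms turn out to have a definite sign. The idea is related to Kaplan's eigenfunction method for parabolic equations [22].

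**Theorem 2.** *Let $\gamma>211/104$, which includes $\gamma_*$. Every scaling solution has*

$$\kappa=\tfrac12,\qquad\alpha_0=\frac{10\pi}{3N_c},\qquad m^2>0 .$$

*There is an asymptotically free scaling solution with $\alpha(x)<\alpha_0$ at small $x$. For $\gamma=\gamma_*$ it is the only such solution, up to normalization and the momentum unit.*

*Proof.* Since $C\neq0$ for these $\gamma$, Eqs. (7) and (8) give $\kappa=1/2$, $\lambda_0=5/6$ and

$$\nu^*=\tfrac{119}{20}+\tfrac56\big(5\gamma-\tfrac9{64}\big)>0 .$$

*Step 1: the infrared series.* Put $n=\lambda H$, $D=d/dt$ and $\ell(s)=-\frac13(s^2+5s+\frac32)$. The ghost equation together with $H'=-2\sigma H$, and the relation $H=\lambda w$, give the exact identities

$$n=\ell(D)H+2\epsilon^2H,\qquad w=2v_0H-v_0^2n+v_0^2\delta^2w .\tag{12}$$

Normalize $w_m=\nu^*e^{-t}$ and insert $H=e^{-t}+\eta e^{st}$ in Eqs. (4) and (12). To first order in $\eta$ one finds $\Delta(s)=0$, where

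$$\Delta(s)=2v_0s-h_1(s)-\theta(s)\ell(s),\qquad\theta(s)=h_2(s)+sv_0^2 .$$

With $\rho=s+1$, the characteristic polynomial of Eq. (5) is proportional to $\mathcal P(\rho)=(\rho+1)(\rho+2)\Delta(\rho-1)$. Explicitly,

$$\begin{aligned}\mathcal P(\rho)={}&\tfrac{12}{25}\big(\rho^5+5\rho^4+\tfrac{15}2\rho^3-\tfrac{17}2\rho-5\big)-\tfrac12(7\rho+19)\\&+\tfrac13\big[(3\gamma-\tfrac3{32})\rho+10\gamma-\tfrac9{32}\big]\big(\rho^2+3\rho-\tfrac52\big).\end{aligned}\tag{13}$$

The coefficients of $\rho^5,\dots,\rho^2$ are positive and $\mathcal P(0)=-2\nu^*<0$. By Descartes' rule there is exactly one positive root $\rho$, and it is simple. Since $\mathcal P(1)=\frac{13}2\gamma-\frac{211}{16}>0$, it satisfies $\rho<1$.

From now on $s=\rho-1$ denotes this root and $\theta=\theta(s)$. Then

$$-1<s<0,\qquad \frac{d\Delta}{ds}>0,\qquad\theta>0 .$$

The last inequality holds because $h_2(s)>h_2(0)>13/3>v_0^2$.

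Take the series solution of Sect. 4.2 with $\eta>0$. It has $\epsilon\simeq\frac12\rho\eta e^{\rho t}$, so $\delta>0$ at small $x$ by Eq. (10). Let $(-\infty,T)$ be its maximal interval of existence.

*Step 2: a monotone quantity.* Define

$$L=w-\frac{w_m}\rho+\frac{P_2}{s+2}-\frac{P_3}{s+3}+\frac\theta3\big[H'+(s+5)H\big].$$

By Eq. (4), applying $D-s$ to the first four terms gives $-sw+h_1(s)H+h_2(s)n$. Applying it to the last term gives $\theta[\ell(s)-\ell(D)]H$. After Eq. (12) is inserted, the linear terms add up to $-\Delta(s)H=0$. What remains is

$$L'-sL=2\theta\epsilon^2H-sv_0^2\delta^2w\ \ge0 .\tag{14}$$

For the pure power law $L$ is proportional to $e^{-t}$ and the right side vanishes, so $L=0$. The term of first order in $\eta$ is $\eta e^{st}$ times

$$2v_0-v_0^2\ell-\frac{dh_1}{ds}-\ell\,\frac{dh_2}{ds}-\theta\,\frac{d\ell}{ds}=\frac{d\Delta}{ds}.$$

Equation (14) therefore implies

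$$L(t)\ge L_0e^{st}\quad\text{on }(-\infty,T),\qquad L_0=\eta\,\frac{d\Delta}{ds}>0 .$$

Since $c_3\le\frac34c_2$ and $0<b_3\le\frac34b_2$, we have $0<P_3\le\frac34P_2$. With $\rho<1$ this gives

$$\frac{P_2}{\rho+1}-\frac{P_3}{\rho+2}-\frac{P_2-P_3}\rho=\frac1\rho\Big(\frac{2P_3}{\rho+2}-\frac{P_2}{\rho+1}\Big)\le0 .$$

Using also $H'<0$ and $s<0$, we arrive at

$$w+\frac{w'}\rho+\frac53\theta H\ \ge\ L_0e^{st}.\tag{15}$$

*Step 3: no singularity at finite momentum.* Suppose $T<\infty$. It suffices to show that $w$ stays away from zero near $T$. In that case $\lambda$ is bounded, all variables remain finite, and the solution continues beyond $T$.

If $H\to0$ at $T$, Eq. (15) shows that $we^{\rho t}$ increases near $T$, which gives the claim.

Otherwise $H$ is bounded below. Put $R(t)=\int_{T-1}^t dt'/w$. Since $n=H^2/w$ and $P_2-P_3\ge\frac14P_2$, there are positive constants with

$$w'\ge C_1R-C_2,\qquad|w'|\le C_3(1+R).$$

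If $R$ is unbounded, $w$ eventually increases. If $R$ is bounded, $w$ is Lipschitz, and $w(T)=0$ would make $R$ diverge. In both cases $w$ stays away from zero. Hence $T=\infty$.

*Step 4: asymptotic freedom.* Let $Y=w-w_m$. Because $H$ decreases, $P_2\ge6I_2H\ge3H$, and so

$$Y'=P_2-P_3\ge\tfrac34H.$$

Suppose that $Y\le0$ for all $t$. Then $0<w\le w_m$ and $\int_t^\infty H\le\frac43w_m(t)$. The integral of the left side of Eq. (15) from $t$ to $\infty$ is then at most a constant times $e^{-t}$. The integral of the right side is $L_0e^{st}/|s|$. Since $s>-1$, this is impossible for large $t$.

So $Y$ becomes positive and keeps increasing, and from then on $\lambda\le H/Y$. Either $H\to0$, or $H$ is bounded below and $Y\to\infty$. In both cases $\lambda\to0$.

*Step 5: uniqueness.* For $\gamma=\gamma_*$, Appendix C shows that the other four roots of $\mathcal P$ have negative real parts. The unstable manifold is then one-dimensional, and only its branch $\eta>0$ has $\lambda<\lambda_0$ at small $x$. ∎

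The mass is not an adjustable parameter of this solution, since its ratio to the scale of the running coupling is fixed by the orbit. The fixed point is $\alpha_0=5.24$ for SU(2) and $3.49$ for SU(3).

### 5.3 Decoupling Solutions

**Theorem 3.** *Let $\gamma\ge0$, which includes $\gamma_*$, and let $0<\bar\lambda<5/6$. There is an asymptotically free solution with $m^2>0$ such that*

$$\max_x\lambda(x)=\bar\lambda,\qquad G(0)<\infty,\qquad\lim_{x\to0}\frac{F(x)}x=\frac1{m^2}.$$

*The same is true for Eqs. (1) and (2) without the replacement (3).*

*Proof.* In both cases the gluon equation reads

$$w'=-w_m+V,\qquad V(t)=\int_{-\infty}^\infty k\big(\tau,\lambda(t-\tau)\big)H(t-\tau)\,d\tau .$$

Here $k$ is $r\,d/dr$ of $\bar M_0+\bar Q_0+\lambda(\bar Q_3+\bar Q_4)$, taken at $r=e^{-\tau}$. For $0\le\lambda\le5/6$, Table 1 gives

$$0\le k\le\text{const}\cdot e^{-|\tau|},\qquad k\ge2e^{-2\tau}\quad\text{for }\tau>0 .\tag{16}$$

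Define $a\in(0,\frac12)$ by $a(a+2)=\frac32\bar\lambda$. Let $\mathcal C$ be the closed convex set of continuous functions $\lambda:\mathbb R\to[0,\bar\lambda]$, with the topology of locally uniform convergence. We construct a map of $\mathcal C$ into itself.

For $\lambda\in\mathcal C$, the equation for $\sigma$ in (5) leaves $[0,a]$ invariant and contracts distances there at a rate of at least 2. It therefore has a unique solution on $\mathbb R$ with values in $[0,a]$. Two such solutions satisfy $|\sigma_1-\sigma_2|\le\frac32I_2|\lambda_1-\lambda_2|$.

Put $H=\exp(-2\int_0^t\sigma)$ and $w_m=e^{-t}$. Since $2a<1$, Eq. (16) gives $H\le V\le C_4H$, with $C_4$ independent of $\lambda$. Consider

$$\Psi(t)=e^{-t}+\int_0^tV-\frac H{\bar\lambda},\qquad\Psi'=-e^{-t}+V+\frac{2\sigma H}{\bar\lambda}.$$

For $t>0$ we have $H\ge e^{-2at}>e^{-t}$, so $\Psi'>0$. For $t<0$ we have $H\le e^{-2at}$, so $\Psi'<0$ below some $-t_1$ that is independent of $\lambda$. Thus $\Psi$ attains its minimum in $[-t_1,0]$. Define

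$$w=\Psi-\min\Psi+\frac H{\bar\lambda},\qquad\tilde\lambda=\frac Hw .$$

Then $w'=-w_m+V$, $\tilde\lambda>0$ and $\max\tilde\lambda=\bar\lambda$.

The map $\lambda\mapsto\tilde\lambda$ is continuous by dominated convergence. The derivative

$$\tilde\lambda'=-2\sigma\tilde\lambda-\tilde\lambda^2(V-e^{-t})/H$$

is bounded on compact intervals, uniformly in $\lambda$. The image is therefore relatively compact, and the Schauder-Tychonoff theorem provides a fixed point.

At the fixed point $we^t\to1$ as $t\to-\infty$, which is the stated limit of $F/x$. It follows that $\lambda=O(e^{(1-2a)t})$. Hence $\sigma\le\frac32I_2\lambda$ is integrable at $-\infty$, so $G(0)$ is finite and the ghost equation holds in its integral form. Finally, $Y=w-w_m$ satisfies $Y(0)\ge1/\bar\lambda-1>0$ and $Y'\ge H$. As in Step 4 above, $\lambda\to0$. ∎

## 6 Conclusion

Ref. [5] gave numerical evidence that the squint diagram allows MR solutions of the ghost-gluon system for all momenta. For the truncation (1)–(3) this is now a theorem. It holds for every exponent between 0 and 1, and includes uniqueness, monotonicity of the coupling and convergence of the infrared series. No root of the massless consistency condition is spurious.

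These massless solutions cannot have the correct two-loop running. When the squint constant is fixed by $\beta_1=34/3$ and a mass term is admitted, no dimensionless parameter is left in the kernels. The equations then have a scaling solution with $\kappa=1/2$ and $\alpha_0=10\pi/(3N_c)$. They also have decoupling solutions, the type seen on the lattice, with every peak coupling below $\alpha_0$.

The results have the following limits.

- Theorems 1 and 2 rely on Eq. (3), and do not cover the parametrizations solved numerically in ref. [5].
- The two-loop $\beta$-function is imposed by matching. The separate two-loop anomalous dimensions are not matched.
- We make no claim to the quantitative accuracy of refs. [10–12].
- We have not proved that the coupling in Theorem 2 is monotonic, that the decoupling solutions are unique, or that they tend to the scaling solution.

## Appendix A: Angular Integrals

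Since $N_cg_\mu^2\int d^4q/(2\pi)^4=\lambda_\mu\int y\,dy\,\langle\cdot\rangle$, we have $\bar K=y^2\langle K\rangle$, where the brackets denote the angular average. Set $x=1$. Then

$$\langle z^{-2}\rangle=\frac1{|1-y|\max(1,y)},\quad\langle z^{-1}\rangle=\frac1{\max(1,y)},\quad\langle z\rangle=1+y,\quad\langle z^2\rangle=1+3y+y^2 .$$

Ordered by powers of $z$, the kernels of ref. [5] are

$$4yT_0=-\frac{(1-y)^2}{z^2}+\frac{2(1+y)}z-1,\qquad 3M_0=\Big(y-\frac12-\frac1{2y}\Big)\frac1z-2-\frac1{2y}+\frac zy,$$

$$\begin{aligned}3Q_0={}&-\frac{(1-y)^2(1+10y+4y^2)}{8y^2z^2}+\Big(\frac{13}4+\frac{19}{4y}-\frac1{y^2}-4y\Big)\frac1z\\&+9+\frac{13}{4y}+\frac{15}{8y^2}-\Big(\frac4y+\frac1{4y^2}\Big)z-\frac{z^2}{2y^2},\end{aligned}$$

$$Q_4=-\frac\gamma6\Big[\frac{(1-y)^2(5+4y)}{yz^2}+\Big(12y-4-\frac8y\Big)\frac1z-36-\frac{17}y+\frac{20z}y\Big].$$

Also $S=(z/y-1)T_0$. Substituting the averages gives every entry of Table 1 except the sunset. The one-loop entries agree with ref. [2].

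The effective squint kernel of ref. [5] has a prefactor $\mathcal A(k_2,k_3)$, and $\gamma=-96\pi^2\mathcal A$. For $k_2=k_3=k$ this is

$$\gamma=\frac38(7k-5)(k+1)\frac{\Gamma^2(1+k)\,\Gamma(-2k)}{\Gamma^2(2-k)\,\Gamma(3+2k)},$$

which takes every real value on $\frac12<k<1$.

With only one line dressed, the sunset is linear in the dressing and is determined by its action on powers. Its evaluation $\chi_F^{3g}(k_1,k_2,k_3)$ in ref. [5] gives, for $-2<s<0$,

$$\int_0^\infty\frac{dr}r\,\bar Q_3(r)\,r^s=-\chi_F^{3g}(s,0,0)=\frac3{8s(1-s)(s+2)(s+3)}.$$

Partial fractions yield the entry in Table 1.

## Appendix B: Ultraviolet Behavior

We use the following consequence of the variation of constants formula. Suppose that

$$X'=-(a+o(1))X+(b+o(1))\varphi,$$

with $a>0$, $\varphi>0$ and $\varphi'/\varphi\to0$. Then $X/\varphi\to b/a$.

Let $\lambda\to0$. From $\sigma'\le\frac32\lambda-2\sigma$ we get $\sigma\to0$, so $\nu$ decays exponentially. The variable $\zeta=\sigma v$ obeys

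$$\zeta'=\tfrac32-(2-\sigma)\zeta+\sigma(J_2-J_3-\nu).$$

With $\varphi=1$ we find $J_2\to3$, $J_3\to\frac56$ and $\zeta\to\frac34$. Hence $v'=2\zeta+J_2-J_3-\nu\to\frac{11}3$. It follows that $\lambda\sim3/(11t)$ and $\lambda'/\lambda\to0$.

Applying the same formula with $\varphi=\lambda$ to the deviations from these limits gives

$$\frac{\zeta-\frac34}\lambda\to\frac{35}{32},\qquad\frac{J_2-3}\lambda\to\frac{b_2}2+\frac94,\qquad\frac{J_3-\frac56}\lambda\to\frac{b_3}3+\frac5{12}.$$

Therefore $v'=\frac{11}3+\beta_1\lambda+o(\lambda)$, with

$$\beta_1=\tfrac{35}{16}+\tfrac{11}6+h_2(0)=\tfrac{95}{24}+\tfrac{13}6\gamma .$$

This is Eq. (6). The logarithmic derivative of $G\lambda^{-9/44}$ equals $-\sigma+\frac9{44}\lambda v'=O(\lambda^2)$, which is integrable. The statement for $F$ follows from $\lambda=\lambda_\mu FG^2$.

## Appendix C: Counting the Infrared Exponents

**Without a mass term.** Put $d=2+2\kappa$. We linearize Eq. (11) and use Eq. (10) and $v-v_0\simeq v_0^2\delta$. The eigenvalues with $\operatorname{Re}\rho\ge0$ are then the zeros of

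$$\Phi(\rho)=v_0^2\Big[\rho-2\kappa\frac{\rho+\kappa}{\rho+d}\Big]-E(\rho)-\frac{3A(\rho)}{\rho+d}.$$

This function is analytic in the closed right half-plane. It behaves like $v_0^2\rho$ at infinity, and $\Phi(0)<0$. With $N_j=\omega^2+(j-2\kappa)^2$,

$$\frac{\operatorname{Im}\Phi(i\omega)}\omega=v_0^2\Big[1-\frac{2\kappa(2+\kappa)}{\omega^2+d^2}\Big]+\frac{e_2}{N_2}-\frac{e_3}{N_3}+\frac3{\omega^2+d^2}\Big(\frac{4a_2}{N_2}-\frac{5a_3}{N_3}\Big).$$

The first bracket is positive. By Eq. (9) and $N_2<N_3$, the remaining terms exceed

$$\frac1{N_3}\Big(\frac34e_3-\frac{3a_3}{d^2}\Big).$$

This is positive because $a_3<\lambda_0e_3$ and $\lambda_0<d^2/6$.

As $\rho$ runs down the imaginary axis, $\Phi$ therefore passes from the upper to the lower half-plane through the negative real axis, and its argument increases by $\pi$. A large semicircle contributes another $\pi$. By the argument principle there is exactly one zero, which must be real and positive.

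**Two-loop matched truncation.** For $\gamma=177/52$, Eq. (13) reads, to four decimals,

$$\mathcal P=0.48\rho^5+2.4\rho^4+6.9726\rho^3+21.3702\rho^2+17.7457\rho-40.0310 .$$

The first column of its Routh array is

$$0.48,\quad2.4,\quad2.70,\quad-1.53,\quad-44.7,\quad-40.0 .$$

No entry vanishes and the sign changes once. Hence one root, $\rho\approx0.90$, lies in the right half-plane, and the other four lie in the open left half-plane.
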